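\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\T{\mathbb{T}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\bG{\mathbf{G}}
\def\bT{\mathbf{T}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fp{\mathfrak{p}}
\def\fg{\mathfrak{g}}
\def\fm{\mathfrak{m}}
\def\Vol{\operatorname{Vol}}
\def\Lie{\operatorname{Lie}}
\def\GL{\mathrm{GL}}

\begin{document}

\title{Null-cobordisms of linear volume for congruence covers}
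\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov conjectured that a null-cobordant manifold of bounded geometry bounds a manifold of bounded geometry whose volume is linear in its own. The best general bound in the literature has exponent $1+\varepsilon$. We prove the linear bound for the principal congruence covers of a closed manifold, in every dimension, with a constant independent of the level. As an application, we determine the order of growth of the filling volume in congruence towers of compact arithmetic locally symmetric spaces. The proof uses a single bordism which produces relations among all finite covers of a manifold, and a construction of bordisms between equidistributed multisections of a flat torus bundle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

For a compact smooth manifold $X$, let $V(X)$ be the infimum of the volumes of Riemannian metrics with $|\mathrm{sec}|\le 1$ and injectivity radius at least $1$. If $X$ has boundary, the metric is required to be a product on a collar of width $1$, and the bounds are imposed on the double. Gromov asked how large $V(W)$ must be when $W$ fills a given null-cobordant $n$-manifold $M$, and conjectured that one can achieve $V(W)\le C(n)\,V(M)$ \cite[\S5$\frac57$]{Gr96}, \cite{Gr99}. The following comes within an arbitrarily small power of this.

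\begin{theorem}[Chambers--Dotterrer--Manin--Weinberger {\cite[Appendix]{CDMW}}]
\label{thm:CDMW}
For every $\varepsilon>0$, a closed null-cobordant $n$-manifold $M$ bounds a manifold $W$ with $V(W)\le C(n,\varepsilon)\,V(M)^{1+\varepsilon}$.
\end{theorem}

We remove the $\varepsilon$ for congruence covers. This section gives the context, the precise statements, and a description of the two constructions on which the proof rests.

Throughout, bordisms and the manifolds they connect are compact, smooth and oriented. Covers need not be connected.

\subsection{Background and motivation}

The conjecture was prompted by the inequality of Cheeger and Gromov \cite{CG}, which bounds $\eta$-invariants, and hence signature defects of fillings, linearly in the volume. Costantino and Thurston \cite{CT} obtained quadratic fillings of $3$-manifolds, and Manin and Weinberger \cite{MW} proved the PL analogue of Theorem~\ref{thm:CDMW} under a bound on the local geometry.

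Linear estimates are known for a different problem, that of finding a bordism over a group to an end with trivial structure map. This was done by Cha \cite{Cha} in dimension three, and in higher dimensions by Cha--Lim \cite{CL}, Lim--Weinberger \cite{LW} and Lim \cite{Lim}. Their bordisms are over an infinite enlargement of the given group. So they do not give compact fillings of its finite covers.

Finite covers of a fixed manifold are the basic examples of large manifolds of bounded geometry, and for them the conjecture predicts a positive answer to the following.

\begin{question}
\label{q:covers}
Fix a closed manifold $M$. Does every null-cobordant cover of $M$ of degree $v$ bound a manifold $W$ with $V(W)=O(v)$?
\end{question}

Congruence covers of arithmetic manifolds are a natural test. They are expanders \cite{Clo}, so they cannot be cut into pieces along small hypersurfaces. For the same reason a thick embedding in a Euclidean space, which is the first step of Thom's method, already takes up superlinear volume.

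\subsection{Main results on linear fillings}
\label{ss:main}

Let $k$ be a number field of degree $\kappa$ with ring of integers $\cO$, and put $\widehat\cO=\prod_\fp\cO_\fp$. Let $\bG\subset\GL_d$ be a nontrivial connected semisimple group over $k$. We use the same letter for its Zariski closure over $\cO$. Let $M$ be a closed connected $n$-manifold with fundamental group $\pi$, and fix a homomorphism
\[
\rho\colon\pi\longrightarrow\bG(\cO)
\]
together with an open subgroup $\cG\subset\bG(\widehat\cO)$ containing $\rho(\pi)$. For a nonzero ideal $\fa\subset\cO$, let $G_\fa$ be the image of $\cG$ in $\GL_d(\cO/\fa)$.

\begin{definition}
The \emph{principal congruence cover} $M(\fa)$ of level $\fa$ is the principal $G_\fa$-cover of $M$ defined by $\pi\to G_\fa$.
\end{definition}

One may always take $\cG=\bG(\widehat\cO)$. If the closure of $\rho(\pi)$ is open, one may instead take $\cG$ to be this closure, and then every $M(\fa)$ is connected.

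\begin{theorem}
\label{thm:main}
There is a constant $C$ such that, for every nonzero ideal $\fa$, there is a bordism $W$ between $M(\fa)$ and $|G_\fa|$ copies of $M$ with
\[
V(W)\le C\cdot|G_\fa|.
\]
If $M(\fa)$ is null-cobordant, it bounds a manifold satisfying the same inequality.
\end{theorem}

The metric we construct restricts on $M(\fa)$ to the lift of one fixed metric on $M$. The proof passes through the corresponding result for another classical family, the covers modeled on the Margulis expanders.

\begin{theorem}
\label{thm:linear}
Fix a homomorphism $\pi\to\GL_r(\Z)$, and let $M_m$ be the associated cover of $M$ with fiber $(\Z/m)^r$. Then $M_m$ is bordant to $m^r$ copies of $M$ by a manifold $W$ with $V(W)=O(m^r)$. If $M_m$ is null-cobordant, it bounds such a manifold.
\end{theorem}

\begin{remark}
Our constants depend on the base manifold and the arithmetic data. We do not prove Gromov's conjecture in general, nor do we answer Question~\ref{q:covers} for arbitrary covers.
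\end{remark}

\subsection{Application to arithmetic manifolds}

Suppose that $\bG$ is simply connected and almost simple, and that $\bG(k\otimes\R)$ is noncompact, with symmetric space $X$. Let $\Gamma\subset\bG(\cO)$ be a torsion-free subgroup of finite index with $\Gamma\backslash X$ compact, and let $\Gamma(\fa)$ be the kernel of reduction modulo $\fa$ on $\Gamma$. Every irreducible compact arithmetic locally symmetric manifold is finitely covered by such a $\Gamma\backslash X$.

\begin{corollary}
\label{cor:arithmetic}
There are constants $c,C>0$ such that, whenever $\Gamma(\fa)\backslash X$ is null-cobordant,
\[
c\,[\Gamma:\Gamma(\fa)]\le V(\Gamma(\fa)\backslash X)\le\inf_{\partial W=\Gamma(\fa)\backslash X}V(W)\le C\,[\Gamma:\Gamma(\fa)].
\]
\end{corollary}

Thus Gromov's inequality holds along the whole tower, and Theorem~\ref{thm:main} is asymptotically sharp. The cover is null-cobordant as soon as its degree is even and the Pontryagin numbers of the base vanish. The latter holds for all real hyperbolic manifolds and in all dimensions not divisible by four.

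\subsection{A universal bordism for finite covers}

Our first ingredient is a manifold $W_0$, depending only on $M$, whose covers give relations among the covers of $M$. All of these relations have bounded geometry and linear volume automatically. They show, for example, that $h^K$ copies of a cover with structure group of order $h$ are linearly bordant to a trivial cover, where $K$ depends only on $M$.

The technique of making one bordism serve all homomorphisms of the fundamental group is used by Cha \cite{Cha}, who obtains it from the functorial acyclic embeddings of Baumslag, Dyer and Heller \cite{BDH}. Our $W_0$ is an explicit form of the Lusternik--Schnirelmann argument for the vanishing of long products, and it involves only finite groups.

\subsection{Multisections of flat torus bundles}

The relations just described require many copies of a cover, and we have only one. Our second ingredient, Theorem~\ref{thm:comparison}, says roughly the following.

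\smallskip
\emph{Two covers which are evenly spread in the same flat torus bundle, and have nearly the same degree, are linearly bordant up to an error of smaller order.}
\smallskip

This lets us change the level. The $p$-torsion points of a torus bundle can be replaced by the $m$-torsion points, where $m$ is close to $p$ and has many coprime factors. The latter cover is a fiber product, and some of its factors supply the copies needed for the others. The bundles in question are versions of Roe's warped cones \cite{Roe}; see \cite{Vig} for their relation to torsion points. The proof uses the bounded obstruction theory of \cite{FW, CDMW}.

To reach Theorem~\ref{thm:main}, we compare a finite semisimple group with its Lie algebra, using maximal tori and Sylow's theorem.

\subsubsection*{Organization of the paper}

Section~\ref{s:negligible} sets up bordism modulo small errors. Sections~\ref{s:universal} and~\ref{s:torus} contain the two constructions. Section~\ref{s:linear} combines them and proves Theorem~\ref{thm:linear}. Section~\ref{s:congruence} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:arithmetic}. The appendix proves three standard facts on bounded geometry in the form we need.

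\section{Bordisms with negligible error}
\label{s:negligible}

In this section we fix our language, and show that errors of smaller polynomial order can be ignored.

\subsection{Uniform families}

All objects come in families, and the index is suppressed. The words ``bounded'' and ``fixed'' and the symbols $O(\cdot)$ and $\asymp$ refer to constants independent of the index. We may split a family into finitely many subfamilies, so an object which ranges over a finite list may be treated as fixed.

\begin{definition}
A family of compact Riemannian manifolds of bounded dimension is \emph{uniform} if there are product collars of width bounded below, the injectivity radii of the doubles are bounded below, and the curvature and each of its covariant derivatives are bounded. A family of smooth maps or tensors is \emph{uniform} if each derivative is bounded in normal coordinates.
\end{definition}

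Fix a metric on $M$. The finite covers of $M$, or of any fixed compact manifold, form a uniform family. If $W$ is uniform, rescaling by a constant shows that $V(W)=O(\Vol W)$. We identify two uniform metrics when the identity is uniform in both directions, since one can interpolate between them on a collar at linear cost. A uniform manifold $X$ has a triangulation with $O(\Vol X)$ simplices, boundedly many at each vertex, all boundedly bilipschitz to standard ones \cite{Bow}.

A map is \emph{uniformly transverse} to a submanifold $Q$ if, for some fixed $\delta>0$, the normal part of its differential has a right inverse of norm at most $1/\delta$ at every point sent within distance $\delta$ of $Q$. A map has \emph{bounded multiplicity} if preimages of unit balls have bounded volume. The next three lemmas are proved in the appendix.

\begin{lemma}
\label{lem:transversality}
Let $\Omega$ be a fixed compact polyhedron, and let $Q$ be a closed cooriented submanifold of a smooth open part of $\Omega$. Let $X$ be uniform and oriented, with $\partial X=\partial_0X\sqcup\partial_1X$, and let $F\colon X\to\Omega$ have bounded Lipschitz constant. Suppose that $F|_{\partial_0X}$ is uniform over a fixed neighborhood of $Q$ and uniformly transverse to $Q$. Then there is a uniform bordism $W$ between $F^{-1}(Q)\cap\partial_0X$ and a manifold $Z$, with $\Vol W=O(\Vol X)$ and $\Vol Z=O(\Vol\partial_1X)$.
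\end{lemma}

\begin{lemma}
\label{lem:embedding}
Let $f$ be a uniform map of bounded multiplicity from a uniform closed $n$-manifold $Y$ to a uniform manifold or a fixed Euclidean space. Put $s=(n+1)(n+2)$. Then there are a fixed $c>0$ and a uniform map $h\colon Y\to\R^s$ with bounded image such that
\[
|h(y)-h(y')|\ge c\min\{1,d(y,y')\}\quad\text{whenever }d(f(y),f(y'))\le1.
\]
In particular $(f,h)$ is an embedding with a uniform tubular neighborhood.
\end{lemma}

\begin{lemma}
\label{lem:almost-linear}
Fix $\varepsilon>0$. A uniform family of closed null-cobordant $n$-manifolds $Z$ is the boundary, with the given metrics, of a uniform family of volume $O((\Vol Z)^{1+\varepsilon})$.
\end{lemma}

\subsection{An equivalence relation on covers}

For a finite cover $B$ of $M$, write $\deg B$ for its degree over $M$. We form integer combinations of covers, with sum meaning disjoint union and negation meaning reversal of orientation. Isomorphic covers of opposite sign may be canceled, by gluing them together.

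Suppose that numbers $N\ge2$ and $v\ge1$ are attached to each index. A number is \emph{large} if it is at least $cN^\delta$ for some fixed $c,\delta>0$. A closed uniform $n$-manifold is \emph{negligible} if its volume is $O(vN^{-\delta})$ for some fixed $\delta>0$.

\begin{definition}
Let $A$ and $A'$ be combinations of covers of $M$ whose terms have total degree $O(v)$. We write $A\approx A'$ if there is a uniform bordism of volume $O(v)$ between $A-A'$ and a negligible manifold.
\end{definition}

In each use, $v$ is comparable to the degrees of the covers being compared. Boundedly many such relations can be added or concatenated. A relation can also be multiplied by any positive integer, if $v$ is multiplied by the same integer. The relation is vacuous when $N$ is bounded, so in proving it we may assume that $N$ exceeds any given constant.

\begin{lemma}
\label{lem:remove-error}
Suppose $Y\to M$ has degree $v\le N^{O(1)}$ and $Y\approx vM$. Then there is a uniform bordism of volume $O(v)$ between $Y$ and $vM$. If $Y$ is null-cobordant, it bounds a uniform manifold of volume $O(v)$.
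\end{lemma}

\begin{proof}
The manifolds $Y$ and $vM$ have the same Pontryagin and Stiefel--Whitney numbers, so they are cobordant \cite{Wall}. Hence the negligible end $Z$ is null-cobordant. Choose a fixed $\varepsilon>0$ with $(vN^{-\delta})^{1+\varepsilon}\le v$, and fill $Z$ by Lemma~\ref{lem:almost-linear}.

If $Y$ is null-cobordant, the class of $M$ has finite order $e$ dividing $v$. We then cap off $vM$ with $v/e$ copies of a fixed filling of $eM$.
\end{proof}

\section{A universal bordism for finite covers}
\label{s:universal}

In this section we construct the manifold $W_0$ and derive three relations from it. Fix a cover of $M$ by open coordinate balls $U_1,\dots,U_K$. The number $K$ keeps this meaning for the rest of the paper.

\subsection{Construction of the bordism}

\begin{lemma}
\label{lem:W0}
There is an $(n+1)$-manifold $W_0$ with a map to $M$ and real functions $u_1,\dots,u_K$ such that the following hold.
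\begin{enumerate}
\item $\partial W_0=\sum_{I\subset\{1,\dots,K\}}(-1)^{K-|I|}M_I$, where each $M_I$ maps identically to $M$. On $M_I$ we have $u_i>0$ for $i\in I$ and $u_i<0$ for $i\notin I$.
\item The zero set of $u_i$ maps into $U_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose smooth functions $\phi_i\ge0$ supported in $U_i$ with $\max_i\phi_i\ge2$ everywhere. Let
\[
W_0=\{(x,t,u)\in M\times[0,1]\times\R^K\mid u_i^2+t\phi_i(x)=c_i\text{ for all }i\},
\]
where $(c_i)\in(1,2)^K$ is a regular value. There are no points with $t=1$. At $t=0$ we get the $2^K$ copies of $M$ given by $u_i=\pm\sqrt{c_i}$, oriented by the product of the signs. If $u_i=0$ then $\phi_i(x)>0$, so $x\in U_i$.
\end{proof}

Let $B$ be any finite cover of $M$, and put $W_B=B\times_MW_0$. Its boundary consists of copies $B_I$ of $B$. Any two covers $Y^+$, $Y^-$ of $B$ of the same constant degree are isomorphic over the preimage of $U_i$. Pull back $Y^\pm$ to $\{\pm u_i\ge0\}\subset W_B$, and glue along $\{u_i=0\}$ by such an isomorphism. We get a cover of $W_B$ which restricts to $Y^+$ on $B_I$ for $i\in I$, and to $Y^-$ for $i\notin I$. Call it the \emph{$i$th interpolation} between $Y^+$ and $Y^-$.

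\subsection{Three relations}

Products of covers of $B$ will mean fiber products over $B$, and an integer $y$ will also stand for the trivial cover $yB$.

\begin{proposition}
\label{prop:nilpotence}
If $Y_1,\dots,Y_K$ are covers of $B$ of degrees $y_1,\dots,y_K$, then $\prod_i(Y_i-y_i)$ bounds a cover of $W_0$ of degree $y_1\cdots y_K\deg B$.
\end{proposition}

\begin{proof}
Take the fiber product over $W_B$, for $i=1,\dots,K$, of the $i$th interpolation between $Y_i$ and $y_iB$.
\end{proof}

\begin{proposition}
\label{prop:copies}
Let $Y\to B$ be a cover of degree $y$ with structure group of order $h$, and let $c\ge0$ be an integer. Then $c(Y-y)$ is bordant to $c'(Y-y)$, for some $0\le c'<h^K$, by a uniform bordism of volume $O(cy\deg B)$. In particular, $cY\approx cyB$ if $c/h^K$ is large.
\end{proposition}

\begin{proof}
Let $P\to B$ be the principal cover of degree $h$ to which $Y$ is associated. Then $P^2\cong hP$ and $PY\cong yP$. The first identity gives
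\[
(P-h)^K=(-h)^{K-1}(P-h)
\]
after cancellation. By Proposition~\ref{prop:nilpotence}, $h^{K-1}(P-hB)$ bounds with volume $O(h^K\deg B)$. The same argument over the base $Y$ shows that $h^{K-1}(yP-hY)$ bounds with volume $O(h^Ky\deg B)$. Subtracting this from $y$ times the first relation, we find that $h^K(Y-y)$ bounds with volume $O(h^Ky\deg B)$. Now take $\lfloor c/h^K\rfloor$ copies.
\end{proof}

Next let $\cA$ be a flat bundle of finite abelian groups over $B$ with fiber $A$, and let $Y$ be an $\cA$-torsor. Denote by $Y^{(j)}$ the $j$-fold sum of $Y$ in the group of torsors. Thus $Y^{(0)}=\cA$ and $Y^{(1)}=Y$.

\begin{proposition}
\label{prop:polynomial}
The combination $\sum_{j=0}^K(-1)^{K-j}\binom Kj Y^{(j)}$ bounds a cover of $W_0$ of degree $|A|\deg B$.
\end{proposition}

\begin{proof}
Form the $K$ interpolations between $Y$ and $\cA$, gluing by isomorphisms of torsors. They are torsors under the pullback of $\cA$ to $W_B$. Their sum restricts to $Y^{(|I|)}$ on $B_I$.
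\end{proof}

\section{Multisections of flat torus bundles}
\label{s:torus}

In this section we construct bordisms between covers which lie in a common torus bundle. Unlike those of Section~\ref{s:universal}, they are not covers of a fixed manifold.

\subsection{Equidistributed multisections}

Fix a torus $\T=\R^r/\Z^r$ with $r\ge1$. Let $B$ be a finite cover of $M$, and let $E\to B$ be a flat bundle with fiber $\T$ and affine holonomy. Let $\xi$ be the flat vector bundle given by the linear part of the holonomy. We consider two types.
\begin{itemize}
\item[(L)] $E$ is pulled back from the bundle over $M$ given by a fixed homomorphism $\pi\to\GL_r(\Z)$. The metric on $\xi$ is pulled back from a fixed metric over $M$.
\item[(F)] The linear part of the holonomy lies in a fixed finite subgroup of $\GL_r(\Z)$, and the translation part is arbitrary. The metric on $\xi$ comes from a fixed invariant inner product.
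\end{itemize}

For $R\ge1$, let $E_R$ denote $E$ with the metric $g_B\oplus R^2g_\xi$, in which the horizontal leaves are orthogonal to the fibers. Using flat coordinates multiplied by $R$, one sees that these manifolds form a uniform family. They have volume $O(R^r\deg B)$.

A \emph{multisection} of degree $y$ is a $y$-sheeted cover $Y\to B$ with a horizontal map $\iota\colon Y\to E$ over $B$. Let $\fm$ be the closed $n$-current on $E$ obtained by integrating over local horizontal sections and averaging with the Haar probability measure of the fiber.

A current has \emph{bounded density} if its mass in unit balls is bounded. Write $S\simeq S'$ if $S-S'$ is the boundary of a real current of bounded density. For example, a closed current of bounded density is related in this way to its image under a deformation with bounded Lipschitz constant.

\begin{definition}
A multisection $Y$ of degree $y$ is \emph{equidistributed at scale $R$} if $\iota\colon Y\to E_R$ has bounded multiplicity and $\iota_*[Y]\simeq y\fm$ in $E_R$.
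\end{definition}

Bounded multiplicity implies $y=O(R^r)$. The goal of this section is the following.

\begin{theorem}
\label{thm:comparison}
Suppose $Y$ and $Y'$ are multisections of $E$ of degrees $y$ and $y'$, both equidistributed at scale $R$. Then there is a uniform bordism $W$ between $Y-Y'$ and a manifold $Z$ such that
\[
\Vol W=O(R^r\deg B),\qquad \Vol Z=O\big((1+|y-y'|)\deg B\big).
\]
\end{theorem}

We first give the two examples to which it will be applied. A finite subgroup $A\subset\T$ is an \emph{$R$-net} if, for fixed $c,C>0$, its points are at least $c/R$ apart and every point of $\T$ is within $C/R$ of $A$. Then $|A|\asymp R^r$.

\begin{lemma}
\label{lem:equi-F}
Let $E$ be of type \textup{(F)}. Suppose the image of a multisection $Y$ meets each fiber in a coset of an $R$-net, and all its points have the same bounded number of preimages. Then $Y$ is equidistributed at scale $R$.
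\end{lemma}

\begin{proof}
Bounded multiplicity is clear. Move each point of a fiber along the shortest segment to the nearest point of $\iota(Y)$. This is defined off a null set. It commutes with the holonomy, which is isometric and preserves $\iota(Y)$. The Voronoi cells of a coset have equal measure, so the motion carries $y\fm$ to $\iota_*[Y]$. The segments have bounded length in $E_R$, and $y\fm$ has bounded density. Therefore the current swept out has bounded density.
\end{proof}

\begin{lemma}
\label{lem:equi-L}
Let $E$ and $E'$ be of type \textup{(L)}, and let $\varphi\colon E\to E'$ be induced by a $\pi$-equivariant isogeny. Suppose that $\varphi$ multiplies the lengths of all vertical tangent vectors by factors $\asymp R$. Then the kernel of $\varphi$ is equidistributed at scale $R$.
\end{lemma}

\begin{proof}
Let $E'_M$ be the fixed bundle over $M$ from which $E'$ is pulled back. Let $[0]$ be its zero section and $\fm'$ its horizontal current. We claim that these are homologous, following Sullivan \cite{Sul}. Pushforward by fiberwise multiplication by $2$ fixes both. It acts on the term $H_i(M;H_j(\T;\R))$ of the Serre spectral sequence by $2^j$. So it fixes no nonzero element of the kernel of $H_n(E'_M;\R)\to H_n(M;\R)$. The class of $[0]-\fm'$ lies in this kernel, which proves the claim.

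Write $[0]-\fm'=\partial S$ with $S$ a fixed current of finite mass. The covering map $E_R\to E'_M$ is locally bilipschitz with bounded constants. Hence $\ker\varphi$ has bounded multiplicity, and the pullback of $S$ has bounded density. The boundary of this pullback is $[\ker\varphi]-(\deg\varphi)\fm$.
\end{proof}

\subsection{Extending maps to spheres}

The next lemma turns a bounded real primitive into a Lipschitz extension. The rounding of cochains and the use of finite homotopy groups are as in \cite{CDMW, FW}. Fix an odd integer $D\ge3$, a point $o\in S^D$, and a $D$-form $\omega$ on $S^D$ of integral one supported near $o$.

\begin{lemma}
\label{lem:extension}
Let $X$ be uniform, and let $P$ be a union of boundary components which is a deformation retract of $X$. Let $f\colon P\to S^D$ be uniform. Suppose
\[
f^*\omega=\alpha|_P+d\eta,
\]
where $\alpha$ is a bounded closed form on $X$ and $\eta$ is a bounded form on $P$. Then $f$ extends to a map $X\to S^D$ with bounded Lipschitz constant.
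\end{lemma}

No bound on the deformation retraction is assumed.

\begin{proof}
Take a sufficiently fine uniform triangulation of $X$ and order its vertices. Replace $f$ by a simplicial approximation, followed by the map which collapses the complement of one open $D$-simplex of $S^D$ to the base point. The homotopy has bounded Lipschitz constant and can be absorbed in a collar. Now $f$ is constant on the $(D-1)$-skeleton of $P$, and its restrictions to simplices belong to a fixed finite list.

Let $a$ be the real cocycle on $X$ obtained by integrating $\alpha$ over $D$-simplices. By Stokes' theorem, the cocycle of degrees of $f$ on $D$-simplices has the form $a|_P+\delta c$. Here $c$ is obtained by integrating $\eta$ over $(D-1)$-simplices and $\omega$ over their tracks under the homotopy. Both $a$ and $c$ are bounded.

Since $P$ is a retract, $f$ has a continuous extension $F$, which we may take to be constant on the $(D-1)$-skeleton of $X$. Let $z$ be its cocycle of degrees. Since $H^*(X,P;\R)=0$, the cochain $c$ extends to a real cochain $\tilde c$ on $X$ with $\delta\tilde c=z-a$. Let $b$ be the integer part of $\tilde c$ on simplices outside $P$, and zero on $P$. Then
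\[
z-\delta b=a+\delta(\tilde c-b)
\]
is bounded. Sweep each $(D-1)$-simplex around $S^D$ the number of times prescribed by $b$. This deforms $F$ rel $P$ to a map with degree cocycle $z-\delta b$. After a further homotopy rel $P$, the restrictions of $F$ to $D$-simplices belong to a fixed finite list of Lipschitz maps.

Suppose the same holds for $(j-1)$-simplices, where $j>D$. Then only finitely many maps occur on boundaries of $j$-simplices. Each has finitely many extensions up to homotopy rel boundary, because $\pi_j(S^D)$ is finite by Serre's theorem. Fix a Lipschitz representative of each. Deform $F$ to these representatives on the $j$-simplices outside $P$, and extend the homotopy over $X$ rel $P$. After boundedly many steps, all restrictions of $F$ to simplices belong to a fixed finite list.
\end{proof}

\subsection{Construction of the bordism}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
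We encode $Y-Y'$ by a map to a sphere, and extend this map over a cusp in which the torus fibers shrink.

\smallskip\noindent\textbf{Step 1: The Pontryagin--Thom map.}
Using a partition of unity subordinate to the $U_i$, embed $\xi$ uniformly in a trivial bundle of fixed rank, with complement $\xi'$. Let $s$ be as in Lemma~\ref{lem:embedding}. After adding a trivial line to $\xi'$ if necessary, $D=r+\operatorname{rank}\xi'+s$ is odd.

Let $P\to E$ be the fiberwise one-point compactification of the pullback of $\xi'\oplus\R^s$. It contains $E$ as the zero section. It is a closed manifold of dimension $n+D$, and it is oriented because $\xi\oplus\xi'$ is trivialized. The metric of $E_R$, the round metric on the fibers, and the induced connection on $\xi'$ define a uniform metric on it. We denote the result by $P_R$.

By Lemma~\ref{lem:embedding}, a bounded displacement in the direction of $\R^s$ turns $Y\sqcup Y'\to E_R$ into an embedding in $P_R$ with a uniform tubular neighborhood. Its normal bundle is $\xi\oplus\xi'\oplus\R^s$, which is trivialized. Frame $Y$ by this trivialization, and $Y'$ by a reflection of it. The collapse map $f\colon P_R\to S^D$ is uniform and uniformly transverse to $o$, with $f^{-1}(o)=Y-Y'$.

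\smallskip\noindent\textbf{Step 2: The cusp.}
Let $R_0=\min\{R,(1+|y-y'|)^{1/r}\}$, so that $|y-y'|=O(R_0^r)$. Put
\[
X=P\times[\log R_0-1,\ \log R+1].
\]
Give the slice at $t$ the metric of $P_{\lambda(t)}$ and add $dt^2$. Here $\lambda(t)\asymp e^t$, the derivatives of $\log\lambda$ are bounded, and $\lambda$ equals $R_0$ near the lower end and $R$ near the upper end. Then $X$ is uniform. The volumes of the slices decay exponentially from the upper end, so
\begin{equation}
\label{eq:volumes}
\Vol X=O(R^r\deg B),\qquad\Vol P_{R_0}=O\big((1+|y-y'|)\deg B\big).
\end{equation}

Let $\mu$ be the closed $r$-form on $E$ which equals $dx_1\wedge\dots\wedge dx_r$ in flat coordinates. Let $\tau$ be the pullback of a uniform Thom form of $\xi'\oplus\R^s$. Both are twisted by the orientation character of $\xi$. Hence
\[
\alpha=(y-y')\,\mu\wedge\tau
\]
is an ordinary closed $D$-form on $P$, and by pullback on $X$. Its norm on the slice at $t$ is $O(|y-y'|\lambda(t)^{-r})$, so it is bounded on $X$.

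\smallskip\noindent\textbf{Step 3: A bounded primitive.}
Regard $D$-forms on $P_R$ as $n$-currents. Then
\[
f^*\omega\simeq[Y]-[Y']\simeq\iota_*[Y]-\iota_*[Y']\simeq(y-y')\fm\simeq\alpha.
\]
The first relation comes from contracting the tubular neighborhood to its core, and the second from undoing the displacement. The third is the hypothesis. The last comes from contracting the support of $\tau$ to the zero section.

So the bounded closed form $\beta=f^*\omega-\alpha$ equals $\partial S$ for a current $S$ of bounded density. Apply de Rham's regularization \cite[\S15]{dR}. It gives a chain map $\mathcal R$ and a homotopy $\mathcal H$ with $\mathcal R-1=\partial\mathcal H+\mathcal H\partial$, both built from convolutions in charts. We use boundedly many families of disjoint normal coordinate balls. Then $\mathcal R$ takes currents of bounded density to bounded smooth forms, and $\mathcal H$ preserves bounded smooth forms. Thus $\beta=\partial(\mathcal RS-\mathcal H\beta)$ has a bounded smooth primitive.

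\smallskip\noindent\textbf{Step 4: Transversality.}
By Lemma~\ref{lem:extension}, $f$ extends over $X$ with bounded Lipschitz constant. Apply Lemma~\ref{lem:transversality} with $Q=\{o\}$, $\partial_0X=P_R$ and $\partial_1X=P_{R_0}$. The volume estimates follow from \eqref{eq:volumes}.
\end{proof}

\section{Affine and linear covers}
\label{s:linear}

In this section we show that two kinds of covers are equivalent to trivial ones. The base $B$ is an arbitrary finite cover of $M$, and no constant depends on it.

\subsection{Affine covers with finite linear part}

\begin{proposition}
\label{prop:affine}
Let $F$ be a fixed finite group of automorphisms of $\T$, and let $A\subset\T$ be an $F$-invariant $R$-net, with $R$ large. If $Y\to B$ is a cover with fiber $A$ and structure group $A\rtimes F$, then $Y\approx|A|B$.
\end{proposition}

\begin{proof}
The linear part defines a bundle of groups $\cA$, and $Y$ is an $\cA$-torsor. For $1\le j\le K$, enlarging the fiber of $Y^{(j)}$ from $A$ to $\T$ gives a bundle $E^{(j)}$ of type (F). It has the multisection $Y^{(j)}$.

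Multiplication by $j$ maps $Y$ to $Y^{(j)}$, so $Y$ is also a multisection of $E^{(j)}$. Its image in each fiber is a coset of $jA$, and all points of the image have the same number of preimages, at most $j^r$. The subgroup $jA$ is an $R$-net. Indeed, it is contained in $A$, and multiplication by $j$ is a $j$-Lipschitz surjection of $\T$.

The two multisections have equal degree. By Lemma~\ref{lem:equi-F} and Theorem~\ref{thm:comparison}, $Y^{(j)}\approx Y$ for $1\le j\le K$. Substitute this in Proposition~\ref{prop:polynomial}. Since the coefficients there sum to zero, we obtain $Y\approx\cA$.

The $F$-set $A$ has boundedly many orbit types. So $\cA$ is a sum of multiples of boundedly many covers with structure group $F$ and degree at most $|F|$. Apply Proposition~\ref{prop:copies} to each multiple. The remainders have degree $O(\deg B)$ and are negligible. Hence $\cA\approx|A|B$.
\end{proof}

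Taking $r=1$ and $F=1$, we get the following.

\begin{corollary}
\label{cor:cyclic}
If $Y\to B$ is a principal cover whose group is cyclic of large order $m$, then $Y\approx mB$.
\end{corollary}

\subsection{Linear covers}

Write $|\fa|=|\cO/\fa|$ for the norm of an ideal. For a finite $\pi$-set $\Sigma$, let $B[\Sigma]$ be the associated cover of $B$.

\begin{proposition}
\label{prop:linear}
Let $\Lambda\ne0$ be a fixed finitely generated projective $\cO$-module with a linear action of $\pi$. If $|\fa|$ is large, then $B[\Lambda/\fa\Lambda]\approx|\Lambda/\fa\Lambda|\,B$.
\end{proposition}

\begin{proof}
Let $r$ be the $\Z$-rank of $\Lambda$ and put $R=|\fa|^{1/\kappa}$, so that $|\Lambda/\fa\Lambda|=R^r$. Let $E$ be the bundle of type (L) with fiber $\Lambda_\R/\Lambda$.

\smallskip\noindent\textbf{Step 1: Equidistribution.}
By Minkowski's theorem there is a nonzero $a\in\fa$ all of whose complex conjugates have absolute value $O(R)$. The product of these absolute values is at least $|\fa|$. So each is $\asymp R$, and the integral ideal $\fb=a\fa^{-1}$ has bounded norm. We may regard $\fb$ as fixed.

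Multiplication by $a$ is an equivariant isogeny $\Lambda_\R/\Lambda\to\Lambda_\R/\fb\Lambda$. Its kernel is $\fa^{-1}\Lambda/\Lambda\cong\Lambda/\fa\Lambda$. Decomposing $\Lambda_\R$ according to the infinite places of $k$, we see that it multiplies lengths by factors $\asymp R$. By Lemma~\ref{lem:equi-L}, $B[\Lambda/\fa\Lambda]$ is equidistributed in $E$ at scale $R$.

\smallskip\noindent\textbf{Step 2: Change of level.}
Put $\nu=(r+1)K+1$. For an integer $t\ge0$ let
\[
m_i=1+\nu!\,(t+i)\quad(1\le i\le\nu),\qquad m=m_1\cdots m_\nu.
\]
A prime dividing two of the $m_i$ divides their difference, so it is at most $\nu$. No such prime divides any $m_i$. Thus the $m_i$ are pairwise coprime. Take the largest $t$ with $m\le R$. Then
\[
m_i\asymp R^{1/\nu},\qquad 0\le R^r-m^r=O(R^{r-1/\nu}).
\]
Lemma~\ref{lem:equi-L}, applied to multiplication by $m$, shows that $B[\Lambda/m\Lambda]$ is also equidistributed in $E$ at scale $R$. By Theorem~\ref{thm:comparison},
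\[
B[\Lambda/\fa\Lambda]\approx B[\Lambda/m\Lambda].
\]

\smallskip\noindent\textbf{Step 3: Expansion of the product.}
Put $Y_i=B[\Lambda/m_i\Lambda]$ and $y_i=m_i^r$. By the Chinese remainder theorem,
\[
B[\Lambda/m\Lambda]=\prod_iY_i=\sum_{I\subset\{1,\dots,\nu\}}c_I\prod_{i\in I}(Y_i-y_i),\qquad c_I=\prod_{i\notin I}y_i.
\]
The term with $I=\emptyset$ is $m^rB\approx R^rB$. We show that every other term is $\approx0$.

Suppose $|I|\ge K$. Keep $K$ of the factors, and expand the product of the others as a signed sum of boundedly many covers of $B$. Proposition~\ref{prop:nilpotence} applies with each of these covers as base.

Suppose $1\le|I|<K$. Keep one factor $Y_i-y_i$, and expand the others in the same way. The structure group $\GL_r(\Z/m_i)$ of $Y_i$ has order $h=O(R^{r^2/\nu})$. The integer $c_I$ is at least a constant times $R^{r(\nu-K)/\nu}$, and $r(\nu-K)=r^2K+r$. So $c_I/h^K$ is large, and Proposition~\ref{prop:copies} applies.
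\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We may assume $m\ge2$. Apply Proposition~\ref{prop:linear} with $\cO=\Z$, $\fa=(m)$, $B=M$ and $N=m$. Then apply Lemma~\ref{lem:remove-error}.
\end{proof}

\section{Congruence covers}
\label{s:congruence}

We return to the setting of Section~\ref{ss:main}. Let $\fg$ be the lattice of integral matrices in the Lie algebra of $\bG$. The group $\pi$ acts on it by conjugation. Let $w$ be the order of the absolute Weyl group.

Call a prime $\fp$ \emph{good} if the following hold:
\begin{itemize}
\item the factor $\bG(\cO_\fp)$ is contained in $\cG$;
\item $\bG$ is smooth over $\cO_\fp$ with connected semisimple fibers;
\item the residue characteristic exceeds $w$ and is not a torsion prime for $\bG$.
\end{itemize}
All but finitely many primes are good. At a good prime, the maps $\bG(\cO_\fp)\to\bG(\cO/\fp^e)$ are onto, the special fiber has the same absolute root datum as $\bG$, and its Lie algebra is $\fg/\fp\fg$.

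\subsection{Prime level}

\begin{proposition}
\label{prop:prime}
Let $\fp$ be a good prime of large norm $q$, and put $G=\bG(\F_q)$. Then $B[G]\approx|G|B$ for every finite cover $B$ of $M$.
\end{proposition}

Let $g$ be the dimension and $r$ the absolute rank of $\bG$, so that $|G|=q^g+O(q^{g-1})$. All relations in this subsection are taken with $v=q^g\deg B$. For a maximal $\F_q$-torus $\bT$, let $T=\bT(\F_q)$, let $H_T$ be the normalizer of $\bT$ in $G$, and put $w_T=[H_T:T]$. Sums over $T$ run over representatives of the $G$-conjugacy classes of such tori. We use four standard facts.

\begin{itemize}
\item[(a)] The classes correspond to the Frobenius-twisted conjugacy classes in the Weyl group, and $H_T/T$ is the twisted centralizer \cite[\S3.3]{Car}. Hence $w_T$ divides $w$ and $\sum_T1/w_T=1$.

\item[(b)] Let $L$ be the cocharacter lattice of $\bT$. Frobenius acts on $L$ as $q\sigma$, where $\sigma$ lies in the finite automorphism group of the root datum. The group $T$ is $H_T$-equivariantly isomorphic to the kernel of $q\sigma-1$ on $L_\R/L$ \cite[\S3.2]{Car}. For an invariant metric, $q\sigma-1$ multiplies lengths by factors between $q-1$ and $q+1$. So $T$ is a $q$-net in a fixed torus, and $|T|=q^r+O(q^{r-1})$.

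\item[(c)] For a prime $\ell$ not dividing $q$, some $H_T$ contains a Sylow $\ell$-subgroup of $G$ \cite[II.5.19]{SS}.

\item[(d)] A regular semisimple element of the Lie algebra lies in $\Lie\bT$ for a unique maximal torus $\bT$. Since the characteristic is not a torsion prime, its centralizer is exactly $\bT$ \cite{St}. The remaining elements form the zero set of a nonzero polynomial of bounded degree, namely the coefficient of $t^r$ in $\det(t-\operatorname{ad}x)$.
\end{itemize}

\begin{lemma}
\label{lem:torus}
If $S\subset H_T$ is a subgroup of order at most $w$, then
\[
B[G/S]\approx[H_T:S]\,B[G/H_T].
\]
\end{lemma}

\begin{proof}
The cover $B[G/S]\to B[G/TS]$ has fiber $A=T/(T\cap S)$. The group $T$ acts on $A$ by translations, and $S$ acts by conjugation. By (b), $A$ is a $q$-net in the torus $(L_\R/L)/(T\cap S)$. There are finitely many possibilities for this torus and for the action of $S$ on it. Proposition~\ref{prop:affine} gives
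\[
B[G/S]\approx|A|\,B[G/TS].
\]
The cover $B[G/TS]\to B[G/H_T]$ has structure group $H_T/T$, which has bounded order. Since $|A|$ is large, Proposition~\ref{prop:copies} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prime}]
By Proposition~\ref{prop:linear}, $B[\fg/\fp\fg]\approx q^gB\approx|G|B$. It therefore suffices to show that $B[\fg/\fp\fg]\approx B[G]$.

By (d), the elements which are not regular semisimple give a negligible cover. The regular elements of $\Lie\bT(\F_q)$ are those outside the root hyperplanes, so there are $q^r+O(q^{r-1})$ of them. The group $H_T/T$ permutes them freely. Hence the regular semisimple elements form the $G$-set $\sum_Ta_T\,(G/T)$, where
\[
a_Tw_T=|T|+O(q^{r-1}).
\]
Since $a_T$ is large, Proposition~\ref{prop:copies} gives $a_TB[G/T]\approx a_Tw_TB[G/H_T]$. Also, $O(q^{r-1})$ copies of $B[G/H_T]$ are negligible. Therefore
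\begin{equation}
\label{eq:adjoint}
B[\fg/\fp\fg]\approx\sum_T|T|\,B[G/H_T].
\end{equation}

By Lemma~\ref{lem:torus}, $w_T$ times the term indexed by $T$ is equivalent to $B[G]$. We cannot divide such a relation by $w_T$, so we work with one prime divisor $\ell$ of $w$ at a time. Let $u$ and $u_T$ be the parts of $w$ and $w_T$ prime to $\ell$. Choose an $\ell$-subgroup $S_T\subset H_T$ of order $w_T/u_T$. By Lemma~\ref{lem:torus},
\[
u_T|T|\,B[G/H_T]\approx B[G/S_T].
\]
By (c), there is a torus normalizer $H_0$ which contains a conjugate of every $S_T$. Conjugate subgroups give isomorphic covers. A second application of Lemma~\ref{lem:torus} therefore gives
\[
B[G/S_T]\approx\frac{u_T|H_0|}{w_T}\,B[G/H_0].
\]
Multiply both relations by the integer $u/u_T$ and sum over $T$. Using \eqref{eq:adjoint}, fact (a), and Lemma~\ref{lem:torus} with $S=1$, we get
\[
u\,B[\fg/\fp\fg]\approx\sum_T\frac{u|H_0|}{w_T}\,B[G/H_0]=u|H_0|\,B[G/H_0]\approx u\,B[G].
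\]
As $\ell$ ranges over the prime divisors of $w$, the integers $u$ have greatest common divisor one. So a fixed integer combination of these relations is $B[\fg/\fp\fg]\approx B[G]$.
\end{proof}

\subsection{Arbitrary level}

Large prime factors of the level are handled by Proposition~\ref{prop:prime}. For the small ones we need many copies of a cover, and a cyclic subgroup will provide them.

\begin{lemma}
\label{lem:large-cyclic}
There is a constant $c>0$ such that every $G_\fb$ has a cyclic subgroup of order at least $c|\fb|^{1/(3\kappa)}$.
\end{lemma}

\begin{proof}
Let $m$ be the characteristic of $\cO/\fb$, so that $m^\kappa\ge|\fb|$. For each prime power $p^a$ exactly dividing $m$, choose $\fp^e$ exactly dividing $\fb$ such that $\cO/\fp^e$ has characteristic $p^a$. We look for an element of $G_\fb$ of $p$-power order in the factor at $\fp$.

Fix a nonzero $x\in\fg$. For $j\ge2$, the element $\exp(p^jx)$ lies in $\bG(\cO_\fp)$, and $\exp(p^jx)-1$ is $p^jx$ times an invertible matrix over $\cO_\fp$.

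Suppose $\fp$ is good and $x\not\equiv0\pmod\fp$. If $a\ge3$, then $\exp(p^2x)$ has order $p^{a-2}\ge p^{a/3}$ modulo $\fp^e$. If $a\le2$, take any element of order $p$ in $\bG(\cO/\fp^e)$; one exists because $p$ divides $|\bG(\cO/\fp)|$. For each of the finitely many remaining $\fp$, some fixed $\exp(p^jx)$ lies in $\cG$, and its order modulo $\fp^e$ is at least a constant times $p^a$.

The elements chosen for different $p$ commute and have coprime orders. Their product has order at least $cm^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\fa\ne\cO$. Put $N=|\fa|$ and $v=|G_\fa|\le N^{d^2}$. By Lemma~\ref{lem:remove-error}, it is enough to prove $M(\fa)\approx vM$. Set
\[
\theta=\frac1{24\kappa Kd^2},
\]
and write $\fa=\fp_1^{e_1}\cdots\fp_t^{e_t}\fb$, where the $\fp_i$ have norm greater than $N^\theta$ and the prime factors of $\fb$ do not. Then $\sum e_i\le1/\theta$. We may assume that all the $\fp_i$ are good, so that
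\[
G_\fa=\prod_i\bG(\cO/\fp_i^{e_i})\times G_\fb.
\]

\smallskip\noindent\textbf{Step 1: Removing the large primes.}
Let $\fp^e$ be one of the $\fp_i^{e_i}$, and let $p$ be its residue characteristic. Then $p\ge N^{\theta/\kappa}$ is large. The kernel of $\bG(\cO/\fp^e)\to\bG(\cO/\fp)$ is a $p$-group of order $p^{O(1)}$. So it has a subnormal series of bounded length with quotients $\Z/p$.

Apply Corollary~\ref{cor:cyclic} along this series, and then Proposition~\ref{prop:prime} with $B=M(\fa\fp^{-e})$. This gives
\[
M(\fa)\approx|\bG(\cO/\fp^e)|\,M(\fa\fp^{-e}).
\]
Repeating for each $\fp_i$, we obtain $M(\fa)\approx c_1M(\fb)$, where $c_1=|G_\fa|/|G_\fb|\ge N/|\fb|$.

\smallskip\noindent\textbf{Step 2: Producing copies.}
If $|\fb|\ge N^{1/2}$, let $J\subset G_\fb$ be the cyclic subgroup given by Lemma~\ref{lem:large-cyclic}. Its order is large, so Corollary~\ref{cor:cyclic} applies to $M(\fb)\to M(\fb)/J$. If $|\fb|<N^{1/2}$, let $J=1$. In both cases
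\[
M(\fa)\approx c_2\,(M(\fb)/J),\qquad c_2=c_1|J|\ge cN^{1/(3\kappa)}
\]
for a fixed $c>0$.

\smallskip\noindent\textbf{Step 3: Removing the small primes.}
Group the prime factors of $\fb$ to write $\fb=\fc_1\cdots\fc_l$, with $|\fc_i|\le N^{2\theta}$ and $l\le1+1/\theta$. Put $\fb_i=\fc_1\cdots\fc_i$. Let $J_i$ be the image of $J$ in $G_{\fb_i}$, and let $B_i=M(\fb_i)/J_i$. Thus $B_l=M(\fb)/J$ and $B_0=M$.

Let $H$ be the kernel of $G_{\fb_i}\to G_{\fb_{i-1}}$. Its elements have the form $1+x$, where $x$ has entries in $\fb_{i-1}/\fb_i$. This module has order $|\fc_i|$ and is annihilated by $\fc_i$. So $|H|\le|\fc_i|^{d^2}$, and the conjugation action on $H$ factors through $\GL_d(\cO/\fc_i)$.

The cover $B_i\to B_{i-1}$ is associated to the action of $HJ_i$ on $HJ_i/J_i$. Elements of $J_i$ which centralize $H$ act trivially. Hence this cover has a structure group of order
\[
h\le|\fc_i|^{2d^2}\le N^{4\theta d^2}.
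\]
By the choice of $\theta$ we have $h^K\le N^{1/(6\kappa)}$, so $c_2/h^K$ is large. Proposition~\ref{prop:copies} now replaces any multiple of $c_2B_i$ by the multiple of $c_2B_{i-1}$ of the same degree. After $l$ steps we reach $vM$.
\end{proof}

\subsection{The linear bound is optimal}

\begin{proof}[Proof of Corollary~\ref{cor:arithmetic}]
The manifold $M=\Gamma\backslash X$ is orientable because $\bG(k\otimes\R)$ is connected. By strong approximation \cite[Theorem~7.12]{PR}, the closure $\cG$ of $\Gamma$ in $\bG(\widehat\cO)$ is open. For this choice, $M(\fa)=\Gamma(\fa)\backslash X$ and $|G_\fa|=[\Gamma:\Gamma(\fa)]$. The last inequality is then Theorem~\ref{thm:main}.

The middle inequality holds because an admissible metric on $W$ contains a product collar of width one over an admissible metric on $\partial W$.

For the first, $V(M(\fa))$ is at least a dimensional constant times the simplicial volume $\|M(\fa)\|=|G_\fa|\cdot\|M\|$ \cite{Gr82}. The simplicial volume of a closed locally symmetric manifold of noncompact type is positive \cite{LS, Buc}.
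\end{proof}

\appendix

\section{Standard facts on bounded geometry}

We prove the three lemmas stated in Section~\ref{s:negligible}. No novelty is claimed for them. The third is Theorem~\ref{thm:CDMW} with the boundary metric retained, which we need for gluing.

\begin{proof}[Proof of Lemma~\ref{lem:transversality}]
Add collars on which $F$ is independent of the collar coordinate. By convolution in charts, make $F$ uniform over a fixed neighborhood of $Q$, without changing it near $\partial_0X$. Cover the preimage of a smaller neighborhood by balls of a small fixed radius, whose doubles map to charts in which $Q$ is linear. Divide the balls into boundedly many classes, so that the doubles in each class are disjoint.

On one ball, perturb $F$ by a constant vector multiplied by a cutoff function. By Sard's theorem, for each $\epsilon>0$ some vector of length less than $\epsilon$ makes the map transverse to $Q$ on the closed ball. The local maps form a precompact set in $C^\infty$, and transversality on a compact set is an open condition. So the transversality can be achieved with a constant $\delta(\epsilon)>0$ which is the same for all balls.

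Treat the classes in turn, each time taking $\epsilon$ small enough to preserve the transversality already obtained. Do this first on $\partial_1X$, and then in the interior relative to the collars. By the implicit function theorem $W=F^{-1}(Q)$ is uniform. Both $W$ and $W\cap\partial_1X$ have bounded volume in each unit ball, which gives the estimates.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:embedding}]
Take the barycentric subdivision of a fine uniform triangulation of $Y$. Its vertices have types $0,\dots,n$, and the open stars of distinct vertices of the same type are disjoint. For each vertex $a$, choose normal coordinates $x_a$ on its star and a uniform cutoff function $\phi_a$ supported in its open star, so that the sets $\{\phi_a=1\}$ cover $Y$.

By bounded multiplicity, we can give the vertices integer labels $l_a$ from a bounded range, such that distinct vertices whose stars have images within distance one have different labels. Define $h=(h_0,\dots,h_n)$ by
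\[
h_j=\sum_{a\text{ of type }j}\phi_a\cdot(1,l_a,x_a)\in\R^{n+2}.
\]

Suppose that $d(f(y),f(y'))\le1$ and that $|h(y)-h(y')|$ is less than a small fixed constant. Choose $a$ with $\phi_a(y)=1$, and let $j$ be its type. The first coordinate of $h_j$ shows that $\phi_{a'}(y')$ is close to $1$ for some $a'$ of type $j$. The second shows that $l_{a'}=l_a$, so $a'=a$. The remaining coordinates then give $d(y,y')=O(|h(y)-h(y')|)$.
\end{proof}

For the last proof we use the following result.

\begin{theorem}[{\cite[Theorem~B]{CDMW}}]
\label{thm:homotopy}
Let $X$ be a finite $D$-complex. Let $\Omega$ be a simply connected finite complex which is rationally a product of Eilenberg--MacLane spaces through dimension $D$. Then any two homotopic $L$-Lipschitz maps $X\to\Omega$, with $L\ge1$, are joined by a $C(X,\Omega)L$-Lipschitz map $X\times[0,1]\to\Omega$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:almost-linear}]
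Fix an integer $a>2n+3$ with $(a+2s+1)/(a-n-1)\le1+\varepsilon$. Let $L$ be the maximum of $(\Vol Z)^{1/(a-n-1)}$ and a sufficiently large constant. Write $Z_L$ for $Z$ with lengths multiplied by $L$.

Take a fine uniform triangulation of $Z$. Send its vertices to independent uniformly random points of $[0,L]^a$, and extend linearly to a map $f$. The image of a given point of $Z$ has probability density $O(L^{-a})$, since one of its barycentric coordinates is at least $1/(n+1)$. A simplex has a $(1/L)$-dense subset of size $O(L^n)$. So its image meets a given unit cube with probability $O(L^{n-a})$.

These events are independent for disjoint simplices. Hence the probability that some unit lattice cube meets the images of $a+1$ pairwise disjoint simplices is
\[
O\big(L^a(L^{n-a}\Vol Z)^{a+1}\big)=O(1/L)<1.
\]
We can thus choose $f$ so that each unit cube meets the images of boundedly many simplices. Smooth $f$ to a uniform map on $Z_L$, moving points by a bounded amount.

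Lemma~\ref{lem:embedding}, applied to the identity of $Z$, gives $h_0\colon Z\to\R^s$ which is boundedly bilipschitz on each simplex. Then $(f,Lh_0)\colon Z_L\to\R^{a+s}$ is uniform and has bounded multiplicity. A second application of that lemma embeds $Z_L$ in a ball of radius $O(L)$ in $\R^D$, where $D=a+2s$, with a uniform tubular neighborhood.

Let $\Omega$ be the Thom space over the Grassmannian of oriented $(D-n)$-planes in $\R^{2D}$. It is $(D-n-1)$-connected, so it satisfies the hypothesis of Theorem~\ref{thm:homotopy}. The Pontryagin--Thom map from the unit sphere $S^D$ to $\Omega$ is $O(L)$-Lipschitz. It is null-homotopic because $Z$ is null-cobordant. Take an $O(L)$-Lipschitz null-homotopy, rescale $S^D\times[0,1]$ by $L$, and apply Lemma~\ref{lem:transversality} with $\partial_1X=\emptyset$. This fills $Z_L$ uniformly with volume $O(L^{D+1})$.

Finally attach $Z\times[0,\log L]$ with the metric $dt^2+e^{2t}g_Z$, made a product near its ends. This piece is uniform and has volume $O(L^n\Vol Z)$. The total volume is $O(L^{D+1})=O((\Vol Z)^{1+\varepsilon})$.
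\end{proof}

\end{document}
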